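\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\M}{\boldsymbol M}
\newcommand{\E}[1]{\operatorname{E}\left[#1\right]}
\newcommand{\dd}{\mathrm d}
\newcommand{\kk}{\mathfrak k}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rtr}{Re\,tr}

\begin{document}
\title[Fisher and Bingham distributions at every concentration]{Logarithmic Sobolev inequalities and Stein's method for Fisher and Bingham distributions at every concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

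\begin{abstract}
We prove a logarithmic Sobolev inequality, with one universal constant, for every matrix von Mises--Fisher distribution on $SO(n)$, $U(n)$, $Sp(n)$ or a Stiefel manifold, and for every Bingham distribution on a Grassmannian. The dimension and the parameter matrix are arbitrary. The associated diffusion mixes uniformly, from every starting point, in time $O(\log n)$. Its Stein factors of all orders are polynomial in $\log n$ and the norm of the parameter. The results extend to linear potentials on all irreducible symmetric $R$-spaces. In place of a curvature condition, the proof uses a coupling that keeps two diffusions on a common moving sphere, and a Harnack inequality on the circle that is uniform over all time-dependent M\"obius drifts.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu_\phi$ be the probability measure with density proportional to $e^{-\phi}$ on a Riemannian manifold $(\M,g)$, and let $X\sim\mu_\phi$. In the generator form of Stein's method \citep{Bar}, another law is compared with $\mu_\phi$ through the solution $f_h$ of
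\begin{equation}\label{stein}
L_\phi f_h=h-\E{h(X)},\qquad L_\phi=\tfrac12\{\Delta-\langle\nabla\phi,\nabla\rangle\}.
\end{equation}
The quality of the comparison depends on how fast the diffusion generated by $L_\phi$ forgets its starting point. Extending the work of \citet{MG} on $\mathbb R^m$, \citet{LLBF} bounded $f_h$ and its derivatives under the Bakry--\'Emery criterion
\[
(\mathrm{A1}):\qquad \mathrm{Ric}+\mathrm{Hess}^\phi\geqslant2\kappa g,\qquad\kappa>0;
\]
see also \citet{Th}.

The compact examples in \citet{LLBF} come from the two basic families of directional statistics. These are the von Mises--Fisher laws, with density proportional to $e^{\rtr(A^*U)}$ on a sphere, a Stiefel manifold or a classical group, and the Bingham laws, with density proportional to $e^{\rtr(AP)}$ on a Grassmannian of orthogonal projections $P$. For them (A1) is a restriction to weak concentration. Indeed, on a compact manifold (A1) fails for all large multiples of any non-constant potential. These potentials can also have exponentially many saddle points, and their critical points degenerate when singular values or eigenvalues of $A$ come together.

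We show that no restriction is needed. For all the laws just listed, with the metric $\frac12\rtr$ and its quotients, and for every size $n$ and every parameter $A$,
\begin{equation}\label{main}
\Ent_{\mu_\phi}(f^2)\leqslant 22000\int|\nabla f|^2\,\dd\mu_\phi .
\end{equation}
We have not optimised the constant, but on $SO(n)$ it cannot be less than $2$, whatever the value of $n$. We also show that the transition density of the diffusion, relative to $\mu_\phi$, is uniformly close to $1$ after a time $O(\log n)$ that does not depend on $A$. Finally,
\[
\sup|\nabla f_h|\leqslant C\,(1+\|A\|_{op})^{1/2}\log(2n)\,\sup|h|
\]
with $C$ universal, and there are similar bounds on all higher derivatives.

Logarithmic Sobolev inequalities that are uniform in the parameter are known for von Mises--Fisher laws on spheres \citep{ZQM}, where the potential depends on a single angle. \citet{De} has found the sharp constant on the circle, and \citet{Le} treats Stein's method there. Less is known on matrix manifolds. \citet{Ca} prove logarithmic Sobolev inequalities at low temperature for a general class of potentials, with applications to complex Grassmannians and Stiefel manifolds. They impose non-degeneracy conditions at the critical points, and their constants grow polynomially with the inverse temperature, the diameter and the inverse of the non-degeneracy constant. The mixing bounds of \citet{Ji} for Bingham--von Mises--Fisher laws rely either on (A1) or on a perturbation argument whose cost is exponential in the parameter. On the sphere, Bingham laws can be sampled efficiently by rejection \citep{GLLR}.

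Our argument is a coupling, but it does not use the Riemannian distance. Each of the manifolds carries a family of round spheres, along which a matrix changes by a perturbation of the smallest possible rank. The gradient flow of $\phi$ maps these spheres to one another by M\"obius transformations. Two diffusions that start on a common sphere can therefore be kept on a common sphere. Given the motion of that sphere, each is a spherical Brownian motion with a M\"obius drift. We have no useful bound on this drift, and the main technical step is a Harnack inequality that does not depend on it.

Section \ref{prelim} states the geometric assumptions and checks them for the examples. Section \ref{coupling} constructs the coupling. The logarithmic Sobolev inequality and the mixing bounds are proved in Section \ref{lsi}, the Stein factors in Section \ref{factors}, and bounds on distances between laws in Section \ref{bounds}. Two estimates on the circle are proved in the appendices.

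\section{Preliminaries}\label{prelim}
\subsection{Notation and definitions}
Throughout, $\M$ is compact and connected and $\phi$ is smooth. We write $P_t=e^{tL_\phi}$, and $p_t(x,y)$ for its kernel with respect to $\mu_\phi$, which is smooth, positive and symmetric. The norms $\|\cdot\|_q$ refer to $\mu_\phi$. For a function $f$ we put $\osc f=\sup f-\inf f$, and $C_0(f)$ is its Lipschitz constant. For a probability measure $\mu$ and $F\geqslant0$,
\[
\Ent_\mu(F)=\int F\log F\,\dd\mu-\Big(\int F\,\dd\mu\Big)\log\int F\,\dd\mu .
\]

A \emph{M\"obius field} on the unit sphere $S^m\subset\mathbb R^{m+1}$ is a vector field
\begin{equation}\label{mobius}
s\mapsto\Omega s+a-\langle a,s\rangle s,\qquad \Omega^\top=-\Omega,\quad a\in\mathbb R^{m+1}.
\end{equation}
These fields generate the M\"obius transformations. On the circle they are the fields $(c_0+c_1\cos\theta+c_2\sin\theta)\partial_\theta$. On spheres of other radii they are defined by scaling.

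\subsection{Key assumptions}
Let a compact connected Lie group $K$, with a bi-invariant metric, act transitively on $\M$, and give $\M$ the quotient metric. We identify an element $E$ of the Lie algebra $\kk$ with the Killing field it induces. Then $\Delta=\sum_iE_i^2$ for any orthonormal basis $(E_i)$ of $\kk$. The first assumption concerns $\M$ alone.

\begin{enumerate}[label=(B\arabic*)]
\item There is a submanifold $S\subset\M$ which is a round sphere of dimension $m\geqslant1$ and radius $R$. There is a subalgebra $\kk'\subset\kk$ of fields tangent to $S$ such that, on $S$, the sum of $E_i^2$ over an orthonormal basis of $\kk'$ is the Laplacian of $S$. Any two points of $\M$ can be joined in at most $r$ steps, each between two points of some translate $kS$, $k\in K$.
\end{enumerate}

Call a smooth vector field $V$ on $\M$ \emph{admissible} if, for every $k\in K$, the restriction of $k^{-1}_*V$ to $S$ is the sum of the restriction of an element of $\kk$ and a M\"obius field of $S$. The admissible fields form a linear space containing $\kk$.

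\begin{enumerate}[label=(B\arabic*),start=2]
\item The field $\nabla\phi$ is admissible.
\end{enumerate}

We measure regularity by the seminorm
\[
[f]=\sup_{k\in K}\,\osc\,(f|_{kS}),\qquad\text{so that}\qquad [f]\leqslant\osc f\leqslant r[f].
\]

\begin{remark}
Unlike (A1), assumption (B2) is unaffected when $\phi$ is multiplied by a constant. The numbers $R$ and $r$ do not involve $\phi$.
\end{remark}

\begin{example}\label{ex}
Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and let $G_n$ be respectively $SO(n)$, $U(n)$ or $Sp(n)$, with the metric $\frac12\rtr(E_1^*E_2)$. We take $n\geqslant2$.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=0.7em]
\item \emph{Matrix von Mises--Fisher distributions.} Let $\M=G_n$ and $\phi(U)=-\rtr(A^*U)$, where $A$ is any $n\times n$ matrix over $\mathbb F$. Take $K=G_n\times G_n$, with twice the product metric, acting by $U\mapsto k_1Uk_2^*$. Let $S$ be the subgroup $SO(2)$, $U(1)$ or $Sp(1)$ in the top left corner, and let $\kk'$ be the Lie algebra of $S\times S$. Then $R^2=1$ for $\mathbb F=\mathbb R$, and $R^2=1/2$ otherwise. Every element of $G_n$ is conjugate into the standard maximal torus, so it is a product of at most $n$ conjugates of elements of $S$. Hence (B1) holds with $r=n$.

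We have $-\nabla\phi(U)=A-UA^*U$, and translating this field by $K$ only changes $A$. Write $A$ in blocks adapted to $S$. At $U=\mathrm{diag}(s,I)\in S$,
\[
A-UA^*U=\begin{pmatrix}0&A_{12}\\-A_{12}^*&A_{22}-A_{22}^*\end{pmatrix}U-U\begin{pmatrix}0&A_{21}^*\\-A_{21}&0\end{pmatrix}+\begin{pmatrix}A_{11}-sA_{11}^*s&0\\0&0\end{pmatrix}.
\]
The first two terms form an element of $\kk$. The third is the gradient of a linear function on the sphere $S$, so it is a M\"obius field. Thus (B2) holds for every $A$.

If only the first $p<n$ columns of $A$ are non-zero, then the first $p$ columns of $U$ follow a general von Mises--Fisher law on a Stiefel manifold. With the quotient metric, the projection intertwines the two generators. Our estimates therefore pass to Stiefel manifolds, with the same constants, by lifting functions to $G_n$.

\item \emph{Bingham distributions.} Let $\M$ be the Grassmannian of $p$-dimensional subspaces of $\mathbb F^n$, $0<p<n$, each identified with its orthogonal projection $P$. Let $\phi(P)=-\rtr(AP)$ with $A=A^*$. Take $K=G_n$, let $S$ be the set of subspaces lying between $\mathbb F^{p-1}$ and $\mathbb F^{p+1}$, and let $\kk'$ be the Lie algebra of the copy of $G_2$ acting on coordinates $p$ and $p+1$. Then $S$ is the projective line over $\mathbb F$, a sphere of radius $R=1/2$. Two subspaces that meet in dimension $p-1$ lie on a translate of $S$. So (B1) holds with $r=\min(p,n-p)$.

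At the point $\mathbb F^p$, the curve of column spaces of $\binom{I}{tY}$ has squared speed $\rtr(Y^*Y)$, and the derivative of $-\phi$ along it is $2\rtr(A_{21}^*Y)$. It follows that $-\nabla\phi$ is the field induced by the matrix $2A$ through the action of $GL_n(\mathbb F)$ on subspaces. Any matrix is the sum of a skew-Hermitian and an upper triangular matrix. The upper triangular group preserves $S$ and acts on it by fractional linear maps, which are M\"obius transformations. Thus (B2) holds for every $A$.

\item \emph{Symmetric $R$-spaces.} Let $\mathfrak g=\kk\oplus\mathfrak p$ be a Cartan decomposition of a non-compact simple real Lie algebra, with involution $\vartheta$, adjoint group $G$, and the inner product given by the Killing form and $\vartheta$. Suppose that $b\in\mathfrak p$ and that $\operatorname{ad}b$ has eigenvalues $-1,0,1$, with eigenspaces $\mathfrak g_{-1},\mathfrak g_0,\mathfrak g_1$. Let $\M=\operatorname{Ad}(K)b\subset\mathfrak p$, on which the induced and quotient metrics agree. Let $\phi=-\langle A,\cdot\rangle$ with $A\in\mathfrak p$. This class includes the Lagrangian Grassmannians and all irreducible Hermitian symmetric spaces of compact type.

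The group $G$ acts on $\M$, and the stabiliser of $b$ is a parabolic subgroup with Lie algebra $\mathfrak g_0+\mathfrak g_1$. Write $A=A_0+A_1-\vartheta A_1$ with $A_i\in\mathfrak g_i$. At $b$, the field induced by $A$ equals $[-(A_1+\vartheta A_1),b]=A_1-\vartheta A_1$, the tangential part of $A$. By equivariance this field is $-\nabla\phi$; compare \citet{DKV}.

Choose restricted roots so that $b$ is dominant. Exactly one simple root $\alpha$ has $\alpha(b)\neq0$. Then $\alpha(b)=1$, so $2\alpha$ is not a root. For a simple root $\gamma$, let $Q_\gamma$ be the standard parabolic subgroup whose Levi factor has simple root $\gamma$. The orbit $S=Q_\alpha\cdot b$ is the boundary of a real hyperbolic space, and $Q_\alpha$ acts on it by M\"obius transformations. Take $\kk'=\kk\cap\mathfrak q_\alpha$. It is the orthogonal sum of a subalgebra fixing $b$ and of $\kk\cap(\mathfrak g_\alpha+\mathfrak g_{-\alpha})$, which is orthogonal to the stabiliser of $b$ in $\kk$. Hence $\kk'$ gives the Laplacian of $S$.

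By the Bruhat decomposition, every element of $G$ is a product of at most $r$ elements of the groups $Q_\gamma$, where $r$ is the number of positive roots. Those with $\gamma\neq\alpha$ fix $b$. Since $G=KQ_\alpha$, every $G$-translate of $S$ is a $K$-translate, and (B1) follows. Since $\mathfrak g=\kk+\mathfrak q_\alpha$, so does (B2). The translates of $S$ are the Helgason spheres, and the number of steps between two points is the arithmetic distance studied by \citet{Ta}.
\end{enumerate}
\end{example}

\section{Coupled diffusions on a moving sphere}\label{coupling}

Let $(w_t)$ be a continuous path of M\"obius fields on the unit sphere $S^m$. Write $Q_tf(s)=\E{f(\sigma_t)}$, where $\sigma_t$ is the diffusion with generator $\frac12\Delta+w_t$ and $\sigma_0=s$. Put $t_0=11000$. We shall prove that, for every such path and all bounded Borel functions $f$ and $u$,
\begin{equation}\label{sphere}
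\osc Q_tf\leqslant4e^{-t/2}\osc f,\qquad \osc\log Q_{t_0}e^u\leqslant\tfrac12\osc u .
\end{equation}
The coupling will carry these estimates from the circle to all spheres, and from spheres to $\M$.

\subsection{Diffusions on the circle}
The next two lemmas are proved in Appendices A and B. The first is a weak Harnack inequality: an event of probability $\delta$ from one starting point has probability at least of order $\delta^{37}$ from any other.

\begin{lemma}\label{harnack}
Let $m=1$. For every Borel function $0\leqslant f\leqslant1$, all $x,y\in S^1$ and every integer $N\geqslant1$,
\[
Q_2f(x)\leqslant12e^{-N}+e^{36N}Q_2f(y).
\]
\end{lemma}

\begin{lemma}\label{linear}
Let $m=1$. Then $\osc Q_tf\leqslant4e^{-t/2}\osc f$ for all $t\geqslant0$ and all bounded Borel $f$.
\end{lemma}

\begin{proposition}\label{circle}
Both estimates in \eqref{sphere} hold when $m=1$.
\end{proposition}

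\begin{proof}
Only the second remains to be shown. Let $a=\osc u>0$ and normalise $u$ so that $e^{-a}\leqslant e^u\leqslant1$. Lemma \ref{harnack} with $N=\lceil a/37\rceil$ gives
\[
\frac{Q_2e^u(x)}{Q_2e^u(y)}\leqslant12e^{a-N}+e^{36N}\leqslant e^{36a/37+37}.
\]
Thus two units of time turn an oscillation $a$ of the logarithm into at most $36a/37+37$. This applies to every time interval of length $2$, and no Markov operator increases the oscillation of the logarithm. Since $(36/37)^{51}<1/4$, iteration gives
\[
\osc\log Q_{t_0}e^u\leqslant a/4+37^2,
\]
which is at most $a/2$ when $a\geqslant5476$. When $a\leqslant5476$, Lemma \ref{linear} gives
\[
\osc\log Q_{t_0}e^u\leqslant e^a\osc Q_{t_0}e^u\leqslant4e^{a-t_0/2}a\leqslant a/2.\qedhere
\]
\end{proof}

\subsection{Diffusions on $\M$}

\begin{lemma}\label{transfer}
Assume (B1), and assume that \eqref{sphere} holds on $S^m$ for every continuous path of M\"obius fields. Let $(V_t)$ be a continuous path in a finite-dimensional space of admissible fields, and let $\tilde P_t$ be the transition operator from time $0$ to time $t$ for the generator $\frac12\Delta+V_t$ on $\M$. Then, for all bounded Borel $f$ and $u$,
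\[
[\tilde P_tf]\leqslant4e^{-t/(2R^2)}[f],\qquad[\log\tilde P_{t_0R^2}e^u]\leqslant\tfrac12[u].
\]
\end{lemma}

\begin{proof}
The map sending $z\in\kk$ and a M\"obius field $w$ to $z|_S+w$ is linear on a finite-dimensional space. Fix a linear right inverse on its image. This gives a decomposition
\[
(k^{-1}_*V_t)|_S=z_t(k)|_S+w_t(k)
\]
which is smooth in $k$ and continuous in $t$. Choose an orthonormal basis $(E_i)$ of $\kk$ that contains a basis of $\kk'$. With independent real Brownian motions $B^i$, solve on $K\times S$ the Stratonovich equations
\begin{align*}
\dd k_t&=k_t\Big\{\sum_{E_i\perp\kk'}E_i\circ\dd B^i_t+z_t(k_t)\,\dd t\Big\},&k_0&=k,\\
\dd\sigma_t&=\sum_{E_i\in\kk'}E_i(\sigma_t)\circ\dd B^i_t+w_t(k_t)(\sigma_t)\,\dd t,&\sigma_0&=s.
\end{align*}
For smooth $f$ on $\M$, the generator of this pair maps the function $(k,s)\mapsto f(ks)$ to
\[
\frac12\sum_i\frac{\dd^2}{\dd\epsilon^2}\Big|_{\epsilon=0}f(ke^{\epsilon E_i}s)+(V_tf)(ks)=\Big(\frac12\Delta f+V_tf\Big)(ks),
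\]
where the sum is over the whole basis. Hence $k_t\sigma_t$ is the diffusion with generator $\frac12\Delta+V_t$ started at $ks$.

The equation for $k_t$ involves neither $s$ nor the noise that drives $\sigma_t$. So all the diffusions started on $kS$ lie on the same sphere $k_tS$ at time $t$. Given the path $\omega=(k_t)$, the process $\sigma_t$ is a Brownian motion on $S$ with a continuous M\"obius drift. If $Q^\omega_t$ is its transition operator, then
\[
\tilde P_tf(ks)=\E{Q^\omega_t(f\circ k_t)(s)}.
\]
After time is rescaled by $R^2$, the estimates \eqref{sphere} apply to $Q^\omega_t$. For $s,s'\in S$ and every $\omega$ they give, with $T=t_0R^2$,
\begin{align*}
Q^\omega_t(f\circ k_t)(s)&\leqslant Q^\omega_t(f\circ k_t)(s')+4e^{-t/(2R^2)}[f],\\
Q^\omega_T(e^u\circ k_T)(s)&\leqslant e^{[u]/2}\,Q^\omega_T(e^u\circ k_T)(s').
\end{align*}
Taking expectations proves the lemma.
\end{proof}

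From now on, $T=t_0R^2=11000R^2$.

\begin{theorem}\label{contract}
Assume (B1) and (B2). Then, for all bounded Borel $f$ and $u$ and all $t\geqslant0$,
\[
[P_tf]\leqslant4e^{-t/(2R^2)}[f],\qquad[\log P_Te^u]\leqslant\tfrac12[u].
\]
\end{theorem}

\begin{remark}
The first estimate plays the part of the contraction of the Riemannian distance in \citet[Theorems 1 and 2]{LLBF}. As in the path coupling of \citet{BD}, only points one step apart need to be coupled.
\end{remark}

\begin{proof}
By Lemma \ref{transfer} with $V_t=-\frac12\nabla\phi$, and Proposition \ref{circle}, it is enough to prove \eqref{sphere} for $m\geqslant2$. Let $w_t$ be given by \eqref{mobius} with coefficients $\Omega_t$ and $a_t$. Put $A_t=a_te_1^\top$ and consider on $SO(m+1)$ the field
\[
V_t(U)=\Omega_tU+A_t-UA_t^\top U.
\]
It is admissible by Example \ref{ex}(i). The spheres in that example are circles, so Proposition \ref{circle} allows us to apply Lemma \ref{transfer} on $SO(m+1)$.

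The map $U\mapsto Ue_1$ intertwines the Laplacians of $SO(m+1)$ and $S^m$, and sends $V_t$ to $w_t$. So, if $F(U)=f(Ue_1)$, then $\tilde P_tF(U)=Q_tf(Ue_1)$ and $[F]\leqslant\osc f$. Any two points of $S^m$ are the first columns of matrices $U$ and $U\,\mathrm{diag}(s,I)$ with $U\in SO(m+1)$ and $s\in SO(2)$, and these matrices lie on one circle. The two conclusions of Lemma \ref{transfer} therefore give \eqref{sphere}.
\end{proof}

\section{The logarithmic Sobolev inequality and uniform mixing}\label{lsi}

If $f$ is a non-constant eigenfunction of $L_\phi$, then $[f]>0$. The first estimate of Theorem \ref{contract} thus shows that the spectral gap of $L_\phi$ is at least $1/(2R^2)$, that is,
\begin{equation}\label{poincare}
\Var_{\mu_\phi}(f)\leqslant R^2\int|\nabla f|^2\,\dd\mu_\phi .
\end{equation}
The second estimate gives our main result, which contains \eqref{main}.

\begin{theorem}\label{thmlsi}
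Assume (B1) and (B2). Then $\|P_Tf\|_4\leqslant\|f\|_2$ for all $f\in L^2(\mu_\phi)$ and, for all smooth $f$,
\[
\Ent_{\mu_\phi}(f^2)\leqslant2T\int|\nabla f|^2\,\dd\mu_\phi .
\]
\end{theorem}

\begin{remark}
The idea of applying a Lipschitz estimate to the logarithm of an extremal function is taken from \citet{CMS}, who use it to prove contraction of entropy. Here the non-linear estimate of Theorem \ref{contract} allows us to apply it to hypercontractivity. The interpolation step is standard; see \citet{DSC}.
\end{remark}

\begin{proof}
The operator $P_T:L^2\to L^4$ is compact and positive, so its norm is attained at some $f\geqslant0$ with $\|f\|_2=1$. The Euler--Lagrange equation is
\[
P_T\big((P_Tf)^3\big)=\|P_T\|_{2\to4}^4\,f .
\]
In particular $f$ is continuous and strictly positive. Two applications of Theorem \ref{contract} give
\[
[\log f]\leqslant\tfrac32[\log P_Tf]\leqslant\tfrac34[\log f].
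\]
Hence $[\log f]=0$, so $f$ is constant and $\|P_T\|_{2\to4}=1$.

By self-adjointness, $\|P_{iyT}\|_{2\to2}=1$ and $\|P_{(1+iy)T}\|_{2\to4}\leqslant1$ for real $y$. Interpolation of this analytic family gives $\|P_{sT}f\|_{q(s)}\leqslant\|f\|_2$ for $0\leqslant s\leqslant1$, where $1/q(s)=1/2-s/4$. Note that $q'(0)=1$. For smooth $f>0$ with $\|f\|_2=1$, differentiation at $s=0$ yields
\[
\frac14\Ent_{\mu_\phi}(f^2)-\frac T2\int|\nabla f|^2\,\dd\mu_\phi\leqslant0.
\]
For general $f$, apply this to $(f^2+\epsilon)^{1/2}$, normalised, and let $\epsilon\downarrow0$.
\end{proof}

A functional inequality alone gives a mixing time that depends on $\inf e^{-\phi}/\sup e^{-\phi}$, and hence on the concentration. The next result has no such dependence.

\begin{theorem}\label{mixing}
Assume (B1) and (B2), and let $t_1=T\lceil\log_2(4r)\rceil$. Then, for all $x,y\in\M$ and $t\geqslant0$,
\[
d_{TV}\big(P_t(x,\cdot),\mu_\phi\big)\leqslant4r\,e^{-t/(2R^2)},\qquad|p_{2t_1+t}(x,y)-1|\leqslant11\,e^{-t/(2R^2)}.
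\]
\end{theorem}

\begin{proof}
The first bound follows from Theorem \ref{contract} and $\osc P_tf\leqslant r[P_tf]$.

Iterating the second estimate of that theorem gives $\osc\log P_{t_1}e^u\leqslant\frac14\osc u$. Let $D$ be a Borel set with $\delta=\mu_\phi(D)>0$, and take $e^u=1+\mathbf 1_D/\delta$. Then $\osc u\leqslant\log(2/\delta)$, and $\inf P_{t_1}e^u\leqslant2$ because $e^u$ has mean $2$. Therefore
\[
P_{t_1}\mathbf 1_D(x)/\delta\leqslant2(2/\delta)^{1/4}.
\]
With $D=\{p_{t_1}(x,\cdot)>s\}$ this shows that $\mu_\phi(D)\leqslant32s^{-4}$. Hence
\[
\|p_{t_1}(x,\cdot)-1\|_2^2\leqslant\int_0^\infty2s\min(1,32s^{-4})\,\dd s-1=2\sqrt{32}-1<11 .
\]
Finally, $p_{2t_1+t}(x,y)-1$ is the inner product of $p_{t_1}(x,\cdot)-1$ with $P_t(p_{t_1}(y,\cdot)-1)$, and \eqref{poincare} completes the proof.
\end{proof}

\begin{remark}
For Haar measure on $SO(n)$ the logarithmic Sobolev constant is of order $1/n$, but no gain in $n$ is possible uniformly in $A$. Take $A=\mathrm{diag}(0,0,c,\ldots,c)$ and let $c\to\infty$. Then $\mu_\phi$ tends to the uniform law on $SO(2)$. On this circle, $f(U)=(U_{11}+U_{22})/2$ equals $\cos\theta$, and $|\nabla f|^2=\sin^2\theta$. So, for each $n$, the constant in \eqref{poincare} and the exponential rate in Theorem \ref{mixing} cannot be improved, and the constant in \eqref{main} is at least $2$.
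\end{remark}

Since Theorem \ref{thmlsi} is uniform in the linear term, the argument of \citet{BB} for spherical spins extends it to interacting matrix-valued spins in arbitrary external fields.

\begin{corollary}\label{spins}
Let $\M$ be a group or Grassmannian from Example \ref{ex}(i) or (ii), embedded isometrically in the space of matrices with inner product $\frac12\rtr$. Let $\nu$ have density proportional to $\exp\{\langle a,x\rangle+\frac12\langle x,Jx\rangle\}$ on $\M^N$. Here $a$ is arbitrary, and $J$ is a symmetric operator whose spectrum lies in an interval of length $\gamma<R^{-2}$. Then, for smooth $f$,
\[
\Ent_\nu(f^2)\leqslant\Big\{2T+\frac{2\gamma T^2}{1-\gamma R^2}\Big\}\int|\nabla f|^2\,\dd\nu .
\]
\end{corollary}

\begin{proof}
As $|x|$ is constant, we may assume that $0\leqslant J\leqslant\gamma$. Let $\mu_z$ be the product measure with density $\exp\langle a+J^{1/2}z,x\rangle/c(z)$. By tensorisation it satisfies \eqref{poincare} and Theorem \ref{thmlsi}. We have $\nu=\int\mu_z\,\pi(\dd z)$, where $\pi$ has density proportional to $e^{-|z|^2/2}c(z)$. By \eqref{poincare}, the Hessian of $\log c$ is at most $\gamma R^2$. So $\pi$ is strongly log-concave and, with $F(z)^2=\int f^2\dd\mu_z$,
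\[
\Ent_\nu(f^2)=\int\Ent_{\mu_z}(f^2)\,\dd\pi+\Ent_\pi(F^2)\leqslant2T\int|\nabla f|^2\dd\nu+\frac2{1-\gamma R^2}\int|\nabla F|^2\dd\pi .
\]
Now $\nabla F=\frac12FJ^{1/2}v$, where $v$ is the difference between the means of $F^{-2}f^2\mu_z$ and $\mu_z$. The norm of $v$ is at most the $2$-Wasserstein distance between these measures. By the theorem of \citet{OV}, recalled in \eqref{ov} below, this is at most $2TF^{-1}(\int|\nabla f|^2\dd\mu_z)^{1/2}$. Thus $|\nabla F|^2\leqslant\gamma T^2\int|\nabla f|^2\dd\mu_z$, and the result follows.
\end{proof}

\begin{remark}
General quadratic potentials cannot be allowed. For example, a concentrated Bingham law on the real sphere, rather than on projective space, can have two separated modes. We do not know whether \eqref{main} extends to the densities $\exp\rtr(AUBU^*)$ on general flag manifolds, with both $A$ and $B$ arbitrary Hermitian matrices. Example \ref{ex}(ii) is the case in which $B$ has two distinct eigenvalues.
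\end{remark}

\section{The Stein equation and its Stein factors}\label{factors}

For smooth $h$, Theorem \ref{mixing} and elliptic regularity show that
\[
f_h=\int_0^\infty\{\E{h(X)}-P_th\}\,\dd t
\]
is a smooth solution of \eqref{stein}. It is the only one, up to an additive constant. For $j\geqslant1$ put
\[
N_j(f)=\sup\{\|E_1\cdots E_jf\|_\infty:\ E_1,\ldots,E_j\text{ unit vectors in }\kk\}.
\]
Then $N_1(f)=C_0(f)$. Every unit speed geodesic of $\M$ has the form $t\mapsto e^{tE}x$ with $|E|=1$, so $N_j(f)$ bounds the $j$th derivative of $f$ along such geodesics. In particular $N_2(f)$ bounds the operator norm of the Hessian. Define
\[
\Lambda=\sqrt2\,R\,\{1+R^2N_2(\phi)\}^{1/2}\{2+\log(4r)\}.
\]

\begin{theorem}\label{thmstein}
Assume (B1) and (B2). For every smooth $h$:
\begin{enumerate}[label=(\roman*)]
\item $[f_h]\leqslant8R^2[h]\leqslant8\pi R^3C_0(h)$;
\item $C_0(f_h)\leqslant\Lambda\osc h$;
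\item for every $j\geqslant1$,
\[
N_{j+1}(f_h)\leqslant\Lambda\Big\{2N_j(h)+\sum_{i=1}^j\binom ji N_{i+1}(\phi)\,N_{j+1-i}(f_h)\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In Example \ref{ex}(i) and (ii), $N_j(\phi)\leqslant3^j\|A\|_{op}$ for $j\geqslant2$. Indeed, $E_1\cdots E_j\phi$ is a sum of $2^j$ traces. Each contains $A$ or $A^*$, one matrix of operator norm $1$, and $j$ matrices of Hilbert--Schmidt norm at most $\sqrt2$. So the Stein factors of each order are polynomial in $\|A\|_{op}$ and $\log n$. The corresponding bounds in \citet[Propositions 2--4]{LLBF} require (A1), and the last of them requires $\kappa>1/2$ on a curved manifold. When $\kappa$ is large, those bounds can be smaller than ours.
\end{remark}

\begin{proof}
For (i), integrate the first estimate of Theorem \ref{contract} and note that $S$ has diameter $\pi R$.

For (ii), let $\beta=N_2(\phi)$. The quotient metric has non-negative curvature, so $\mathrm{Ric}+\mathrm{Hess}^\phi\geqslant-\beta g$. The reverse local Poincar\'e inequality \citep[Theorem 4.7.2]{BGL} then gives
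\[
|\nabla P_tf|^2\leqslant\frac{\beta}{1-e^{-\beta t}}\{P_t(f^2)-(P_tf)^2\}\leqslant\frac14\Big(\beta+\frac1t\Big)(\osc f)^2,
\]
where the fraction is read as $1/t$ if $\beta=0$. Let $\tau=(\beta+R^{-2})^{-1}$. For $t\leqslant\tau$ we obtain $C_0(P_tf)\leqslant(2t)^{-1/2}\osc f$. For $t>\tau$ we write $P_th=P_\tau P_{t-\tau}h$ and use Theorem \ref{contract}. If $\osc h\leqslant1$, this yields
\begin{align*}
C_0(f_h)&\leqslant\sqrt{2\tau}+\frac1{\sqrt{2\tau}}\int_0^\infty\min\{1,4re^{-t/(2R^2)}\}\,\dd t\\
&=\sqrt{2\tau}+\frac{\sqrt2R^2}{\sqrt\tau}\{1+\log(4r)\}.
\end{align*}
Since $\tau\leqslant R^2$, the right hand side is at most $\Lambda$.

For (iii), note that a Killing field $E$ commutes with $\Delta$ and satisfies $E\langle\nabla u,\nabla v\rangle=\langle\nabla Eu,\nabla v\rangle+\langle\nabla u,\nabla Ev\rangle$. Write $E_I$ for the ordered product of the $E_i$ with $i\in I$. Differentiating \eqref{stein} gives
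\[
L_\phi(E_1\cdots E_jf_h)=E_1\cdots E_jh+\frac12\sum_{\emptyset\neq I\subset\{1,\ldots,j\}}\langle\nabla E_I\phi,\nabla E_{I^c}f_h\rangle=:\tilde h .
\]
So $E_1\cdots E_jf_h$ differs from $f_{\tilde h}$ by a constant. Now apply (ii), with $\osc\tilde h\leqslant2\|\tilde h\|_\infty$.
\end{proof}

\section{Application to bounding distances between laws}\label{bounds}

\subsection{Distances between $\mu_\phi$ and $\mu_\psi$}
Write $W_2$ for the $2$-Wasserstein distance. By the theorem of \citet{OV}, if a smooth positive probability measure $\mu$ on a compact manifold satisfies the logarithmic Sobolev inequality of Theorem \ref{thmlsi}, then, whenever $\int f^2\dd\mu=1$,
\begin{equation}\label{ov}
W_2(f^2\mu,\mu)^2\leqslant2T\Ent_\mu(f^2)\leqslant4T^2\int|\nabla f|^2\dd\mu .
\end{equation}

\begin{theorem}\label{two}
Assume (B1) and (B2), and let $Z\sim\mu_\psi$, where $\psi$ is any smooth function. Then
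\[
d_{TV}(Z,X)\leqslant\frac\Lambda2\E{|\nabla(\psi-\phi)(Z)|},\qquad W_2(Z,X)\leqslant T\,\E{|\nabla(\psi-\phi)(Z)|^2}^{1/2}.
\]
\end{theorem}

\begin{remark}
These bounds are counterparts of \citet[Theorem 4]{LLBF}, whose argument we follow for the first. They apply at every concentration, and the constant in the second is universal in Example \ref{ex}(i) and (ii).
\end{remark}

\begin{proof}
Let $h$ be smooth with $0\leqslant h\leqslant1$. Since $\E{L_\psi f_h(Z)}=0$,
\[
\E{h(Z)}-\E{h(X)}=\E{(L_\phi-L_\psi)f_h(Z)}=\tfrac12\E{\langle\nabla(\psi-\phi),\nabla f_h\rangle(Z)},
\]
and Theorem \ref{thmstein}(ii) gives the first bound. The second is \eqref{ov} with $f^2=\dd\mu_\psi/\dd\mu_\phi$.
\end{proof}

\subsection{Laws without a density}
The higher Stein factors allow the method of exchangeable pairs, in the form used by \citet{FSX} and \citet{Th}, to be applied to the same targets.

\begin{corollary}
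Assume (B1) and (B2). Let $Z$ be a random point of $\M$, and let $\xi$ be a random tangent vector at $Z$ such that $\E{|\xi|^3}<\infty$ and $\exp_Z(\xi)$ has the same law as $Z$. Then, for every smooth $h$ and every $\epsilon>0$,
\begin{align*}
|\E{h(Z)}-\E{h(X)}|\leqslant{}&N_1(f_h)\E{\big|\epsilon^{-1}\E{\xi\mid Z}+\tfrac12\nabla\phi(Z)\big|}\\
&+\tfrac12N_2(f_h)\E{\big\|\epsilon^{-1}\E{\xi\otimes\xi\mid Z}-\mathrm{Id}\big\|_{\mathrm{tr}}}+\frac{N_3(f_h)}{6\epsilon}\E{|\xi|^3},
\end{align*}
where $\|\cdot\|_{\mathrm{tr}}$ is the trace norm and the $N_j(f_h)$ are bounded in Theorem \ref{thmstein}.
\end{corollary}

\begin{proof}
Expand $0=\epsilon^{-1}\E{f_h(\exp_Z(\xi))-f_h(Z)}$ to second order along the geodesic, and subtract the result from $\E{h(Z)}-\E{h(X)}=\E{L_\phi f_h(Z)}$.
\end{proof}

\section*{Appendix}

In both parts we lift the diffusion on the circle to $\mathbb R$, where it solves
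\begin{equation}\label{sde}
\dd X_t=\dd B_t+b_t(X_t)\,\dd t,\qquad b_t(\theta)=c_0(t)+c_1(t)\cos\theta+c_2(t)\sin\theta,
\end{equation}
with continuous coefficients $c_i$. The noise is additive, so the solution is defined for every continuous path $B$. Functions on the circle are regarded as $2\pi$-periodic functions on $\mathbb R$.

\subsection*{Appendix A: proof of Lemma \ref{harnack}}
We may assume that $y<x<y+2\pi$. Let $X_t=X_t(B)$ and $Y_t=Y_t(B)$ solve \eqref{sde} from $x$ and $y$. Put $\epsilon=e^{-36N}$, and for $1\leqslant t\leqslant2$ define quantiles $y^-_t<y^+_t$ by
\[
\Prob(Y_t<y^-_t)=\Prob(Y_t>y^+_t)=\epsilon .
\]
By Girsanov's theorem the law of $Y_t$ is equivalent to Lebesgue measure, so the quantiles are unique and continuous in $t$. The interval $I_t=(y^+_t,\,y^-_t+2\pi)$ is deterministic, possibly empty, and has length at most $2\pi$. Let
\[
\Gamma=\{X_t\in I_t\text{ for all }t\in[1,2]\}.
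\]
We first show that a path outside $\Gamma$ is met by an independent diffusion from $y$ with probability at least $\epsilon$. We then show that $\Gamma$ is exponentially unlikely.

\medskip\noindent\emph{Step 1: paths outside $\Gamma$.}
Let $Y'$ be a copy of $Y$ independent of $X$, and let $\tau$ be the first time at which $X_t-Y'_t\in2\pi\mathbb Z$. Fix a path of $X$ outside $\Gamma$. At some $t\in[1,2]$, either $X_t\leqslant y^+_t$ or $X_t\geqslant y^-_t+2\pi$. In the first case, $Y'$ has crossed $X$ if $Y'_t>y_t^+$. In the second, $Y'+2\pi$ has crossed $X$ if $Y'_t<y^-_t$. So $\Prob(\tau\leqslant2\mid X)\geqslant\epsilon$ on $\Gamma^c$. By the strong Markov property and periodicity,
\[
\epsilon\E{f(X_2);\Gamma^c}\leqslant\E{f(X_2);\tau\leqslant2}=\E{f(Y'_2);\tau\leqslant2}\leqslant Q_2f(y).
\]
It remains to prove that $\Prob(\Gamma)\leqslant12e^{-N}$.

\medskip\noindent\emph{Step 2: a finite family of controls.}
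Let $W_0=[0,1]$ and $W_j=(1+\frac{j-1}N,1+\frac jN]$ for $1\leqslant j\leqslant N$. Let $w=1$ on $W_0$ and $w=4N$ on $(1,2]$. For $1\leqslant j\leqslant N$ put
\[
u_j=w\,\mathbf 1_{W_{j-1}\cup W_j},\qquad\eta_j(t)=\int_0^tu_j(s)\,\dd s .
\]
Then $\int u_j^2\,\dd t\leqslant32N$. Consider the controlled paths
\[
Y^+=Y(B+\eta_j),\qquad Y^-=Y(B-\eta_j)+2\pi .
\]
They start on either side of $X$ and are pushed towards it. Say that control $j$ \emph{succeeds} if one of them meets $X$ by time $2$.

Suppose that $\Gamma$ occurs and control $j$ succeeds. Since $u_j\geqslant0$, the comparison principle gives $Y^+_2\geqslant X_2$ or $Y^-_2\leqslant X_2$. Hence $Y_2(B+\eta_j)>y^+_2$ or $Y_2(B-\eta_j)<y^-_2$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality, each of these events has probability at most $e^{16N}\sqrt\epsilon=e^{-2N}$. Therefore
\begin{equation}\label{success}
\Prob(\Gamma,\text{ some control succeeds})\leqslant2Ne^{-2N}\leqslant e^{-N}.
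\end{equation}

\medskip\noindent\emph{Step 3: if every control fails, the flow expands along $X$.}
Let $q_t=\exp\int_0^tb'_s(X_s)\,\dd s$ be the derivative of $X_t$ with respect to its starting point. Suppose that control $j$ fails. Since also $Y^+\geqslant Y>X-2\pi$ and $Y^-\leqslant Y+2\pi<X+2\pi$, the functions
\[
z^\pm_t=-\cot\frac{Y^\pm_t-X_t}2
\]
are finite on $[0,2]$, and $z^+_0=z^-_0$. Because $b_t$ is a M\"obius drift,
\[
b_t(\theta+\delta)-b_t(\theta)=b'_t(\theta)\sin\delta+b''_t(\theta)(1-\cos\delta).
\]
The Brownian terms cancel in $Y^\pm-X$, and we obtain the Riccati equations
\[
\dot z^\pm_t=-b'_t(X_t)\,z^\pm_t+b''_t(X_t)\pm\tfrac12u_j(t)\{1+(z^\pm_t)^2\}.
\]
Consequently $\ell_t=q_t(z^+_t-z^-_t)$ satisfies $\ell_0=0$ and
\begin{equation}\label{riccati}
\dot\ell=\tfrac12u_jq\,\{2+(z^+)^2+(z^-)^2\}\geqslant u_j\Big(q+\frac{\ell^2}{4q}\Big).
\end{equation}

Put $\lambda_i=\int_{W_i}wq\,\dd t$. By \eqref{riccati}, $\ell\geqslant\lambda_{j-1}>0$ at the start of $W_j$, and on $W_j$ the derivative of $-1/\ell$ is at least $w/(4q)$. As $\ell$ stays finite,
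\[
\int_{W_j}\frac wq\,\dd t\leqslant\frac4{\lambda_{j-1}}.
\]
On the other hand, $\lambda_j\int_{W_j}(w/q)\,\dd t\geqslant(\int_{W_j}w\,\dd t)^2=16$ by the Cauchy--Schwarz inequality. Hence $\lambda_j\geqslant4\lambda_{j-1}$.

If every control fails, then $\lambda_N\geqslant4^N\lambda_0$. Since $\lambda_0\int_0^1q_s^{-1}\dd s\geqslant1$, it follows that
\begin{equation}\label{expand}
4N\int_{W_N}D_t\,\dd t\geqslant4^N,\qquad\text{where}\quad D_t=\int_0^1\frac{q_t}{q_s}\,\dd s .
\end{equation}

\medskip\noindent\emph{Step 4: such expansion is unlikely on $\Gamma$.}
For $t\geqslant1$, $D_t$ is the derivative of $X_t(B)$ in the Cameron--Martin direction $s\mapsto\min(s,1)$. As $I_t$ has length at most $2\pi$, there is a smooth function $F$ with $|F|\leqslant4$ whose derivative is bounded and at least $\mathbf 1_{I_t}$. Gaussian integration by parts gives
\[
\E{D_t;\Gamma}\leqslant\E{F'(X_t)D_t}=\E{F(X_t)B_1}\leqslant4 .
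\]
By \eqref{expand} and Markov's inequality,
\[
\Prob(\Gamma,\text{ every control fails})\leqslant16\cdot4^{-N}\leqslant11e^{-N}.
\]
Together with \eqref{success}, this gives $\Prob(\Gamma)\leqslant12e^{-N}$.\qed

\subsection*{Appendix B: proof of Lemma \ref{linear}}
The claim is a bound on the total variation distance between two transition probabilities, so we may take $f$ smooth with $\osc f\leqslant1$. We may also assume that $t\geqslant3/2$, since otherwise the claim is trivial. The function $v(s,\theta)=\E{f(X_t)\mid X_{t-s}=\theta}$ solves
\[
\partial_sv=\tfrac12v''+b_{t-s}v',\qquad v(0,\cdot)=f,\quad v(t,\cdot)=Q_tf,
\]
and $\osc v(s,\cdot)$ is non-increasing in $s$. Let $v_k(s)$ be its Fourier coefficients and put
\[
\mathcal E(s)=\sum_{k\geqslant1}k|v_k(s)|^2 .
\]
This is the classical M\"obius-invariant $H^{1/2}$ energy, so the drift does not contribute to its derivative. Explicitly, if $b=c_0+ce^{i\theta}+\bar ce^{-i\theta}$, then
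\[
\sum_{k\geqslant1}k\bar v_k(bv')_k=i\Big\{c_0\sum_{k\geqslant1}k^2|v_k|^2+2\operatorname{Re}\Big(c\sum_{k\geqslant1}k(k+1)\bar v_{k+1}v_k\Big)\Big\}
\]
is purely imaginary. Hence
\[
\mathcal E'=-\sum_{k\geqslant1}k^3|v_k|^2\leqslant-\mathcal E .
\]

Since $\osc v\leqslant1$, we have $\sum_{k\geqslant1}|v_k|^2\leqslant1/8$. H\"older's inequality then gives $\mathcal E'\leqslant-64\mathcal E^3$, so that $\mathcal E(1/2)\leqslant1/8$. Moreover,
\[
(\osc v)^2\leqslant16\Big(\sum_{k\geqslant1}|v_k|\Big)^2\leqslant-16\,\zeta(3)\,\mathcal E'.
\]
Integrating over $s\in[t-1,t]$, we obtain
\[
(\osc Q_tf)^2\leqslant16\,\zeta(3)\,\mathcal E(t-1)\leqslant2\zeta(3)e^{3/2-t}\leqslant16e^{-t}.\qquad\qed
\]

\end{document}
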